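\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\SAff}{\mathrm{SAff}_2}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\prim}{\mathrm{prim}}
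\newcommand{\Lgen}{\rmL^2(\cH(0,0))^{\gen}}
\newcommand{\Lcusp}{\rmL^2(\cH(0,0))^{\gen}_{\cusp}}
\newcommand{\SV}{\operatorname{SV}}
\newcommand{\SVM}{\SV_{\mathrm{rel},M}}
\newcommand{\CSV}{\mathcal{SV}}
\newcommand{\CSVM}{\mathcal{SV}_{\mathrm{rel},M}}
\newcommand{\pisaff}{\pi^{\mathrm{SAff}}}
\newcommand{\CasTot}{\mathcal{D}^{\mathrm{tot}}}
\newcommand{\LapFol}{\Delta^{\mathrm{fol}}}
\newcommand{\LapVert}{\Delta^{\mathrm{vert}}}
\newcommand{\LapCmp}{\Delta^{\mathrm{cmp}(\varepsilon)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clinspan}{\mathop{\overline{\mathrm{span}}}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Siegel--Veech transforms and cusp forms for marked tori]
{Siegel--Veech transforms and cusp forms for marked tori: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

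\begin{abstract}
Athreya, Lagac\'e, M\"oller and Raum proved that, on the stratum of tori with two marked points, Siegel--Veech transforms span the orthogonal complement of the cusp forms in the genuine part of the $\rmL^2$-space. We give a short proof. One application of Parseval's identity yields an isometry under which these transforms become pure tensors, and the theorem reduces to an elementary density statement in each of two factors.

The same isometry gives their decomposition under the special affine group, the kernel of the total Casimir operator, and their theorem on the compound Laplacian.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

On the modular surface, a square-integrable function is a cusp form exactly when it is orthogonal to all incomplete Eisenstein series. These series are the Siegel--Veech transforms of the stratum $\cH(0)=\SL(\ZZ)\backslash\SL(\RR)$, and the proof is a single unfolding. Athreya, Lagac\'e, M\"oller and Raum~\cite{ALMR} found the corresponding theorem for the stratum~$\cH(0,0)$, where an infinite family of configurations enters. We show that their theorem also comes down to one unfolding, once the Fourier coefficients are suitably indexed.

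A point of $\cH(0,0)$ is a pair $(\Lambda,w)$ of a lattice $\Lambda\subset\RR^2$ of covolume one and a relative period $w\in\RR^2/\Lambda$. We allow $w=0$, which adds a null set. Then
\[
\cH(0,0)=\SAff(\ZZ)\backslash\SAff(\RR),\qquad \SAff(\RR)=\SL(\RR)\ltimes\RR^2 .
\]
Here vectors are rows, the group law is $(g,w)(\tilde g,\tilde w)=(g\tilde g,w\tilde g+\tilde w)$, and $(g,w)$ represents $(\ZZ^2g,w)$. The \emph{genuine part} $\Lgen$ consists of the square-integrable functions with mean zero on almost every fiber $\RR^2/\Lambda$. We write $e(t)=e^{2\pi it}$, $\TT=\RR/\ZZ$, $\NN=\{1,2,\dots\}$ and $T^x=\begin{psmatrix}1&x\\0&1\end{psmatrix}$.

\medskip
\paragraph{\textbf{The perspective of Siegel--Veech transforms}}
For $M\in\NN$ and a compactly supported function $f$ on $\RR^2$, the $M$-relative Siegel--Veech transform of~\cite{ALMR} is
\[
\SVM(f)(\Lambda,w)=\sum_{v\in w+\frac1M\Lambda}f(v).
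\]
Let $\rmC^\infty_{c,0}(\RR^2)$ denote the smooth compactly supported functions of mean zero, and let $\CSVM$ be the $\rmL^2$-closure of the space of their transforms. A function $\phi\in\Lgen$ is a \emph{cusp form} if
\begin{equation}\label{eq:cusp}
\int_\TT\int_\TT\phi\big((T^x,(0,u))\,g'\big)\de u\de x=0
\quad\text{for almost all }g'\in\SAff(\RR).
\end{equation}
These functions form the space $\Lcusp$ of~\cite{ALMR}, see Remark~\ref{rem:cusp}.

\medskip
\paragraph{\textbf{The perspective of representations and differential operators}}
For $n\in\ZZ$ and $m\in\NN$, let $\pisaff_{n,m}$ be the unitary representation of $\SAff(\RR)$ induced from the character $(T^x,w)\mapsto e(nx+mw_1)$ of the Heisenberg subgroup. We also consider the third order total Casimir operator~$\CasTot$. On functions of type~$k$ under $\rmK=\mathrm{SO}(2)$ we have the foliated Laplacian $\LapFol_k$ and the compound Laplacian $\LapCmp_k=\LapFol_k+\eps\LapVert$. The definitions are recalled in Section~\ref{sec:decomp}. None of these objects enters the proof of Theorem~\ref{thm:main}.

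\medskip
\paragraph{\textbf{The main results}}
Our principal goal is the following theorem.

\begin{theorem}[{\cite[Theorem~1.5]{ALMR}}]\label{thm:main}
The genuine part is the orthogonal direct sum
\[
\Lgen=\Lcusp\oplus\clinspan\Big(\bigcup_{M=1}^\infty\CSVM\Big).
\]
\end{theorem}

A nontrivial character of a fiber is given by a nonzero vector $\eta\in\Lambda$. The pair $(\Lambda,\eta)$ is determined by $\eta\in\RR^2$, the divisibility $m\in\NN$ of $\eta$ in~$\Lambda$, and a twist $x\in\TT$. Taking Fourier coefficients is then an isometry
\[
U\colon\Lgen\longrightarrow\rmL^2(\RR^2)\otimes\rmL^2(\NN,m^{-2})\otimes\rmL^2(\TT).
\]
Cusp forms are the functions whose image has mean zero in~$x$, while
\[
U\SVM(f)=M^2\,\widehat f\otimes\one_{M\NN}\otimes1 .
\]
The Fourier transforms $\widehat f$ are dense in the first factor, and the indicator functions $\one_{M\NN}$ span a dense subspace of the second. This gives the theorem.

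Expanding in the last factor gives the two other main results of~\cite{ALMR}, together with the decomposition to which the first of them refers.

\begin{theorem}[{\cite[Theorems~1.1 and~1.4]{ALMR}}]\label{thm:decomp}
There is an orthogonal decomposition into irreducible representations
\[
\Lgen=\bigoplus_{m=1}^\infty\bigoplus_{n\in\ZZ}V_{n,m},\qquad V_{n,m}\cong\pisaff_{n,m}.
\]
For any $k\in\ZZ$ and $0\ne\beta\in\rmL^2(\RR^+,y^{k-2}\mathrm dy)$, the summand $V_{n,m}$ is generated by the lift of the Eisenstein series $E_{k;m,\beta}$ if $n=0$, and of the Poincar\'e series $P_{k;n,m,\beta}$ otherwise.

Within the genuine part, $\bigoplus_mV_{0,m}$ is both the kernel of $\CasTot$ and the orthogonal complement of the cusp forms. It contains $\SVM(f)$ for all $M$ and all compactly supported $f\in\rmL^2(\RR^2)$ of mean zero.
\end{theorem}

Proposition~\ref{prop:config} extends the last assertion to the genuine part of the transform for an arbitrary configuration of saddle connections.

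\begin{theorem}[{\cite[Theorem~1.6]{ALMR}}]\label{thm:compound}
For $k\in\ZZ$ and $\eps>0$, the restriction of $-\LapCmp_k$ to genuine cusp forms of\/ $\rmK$-type~$k$ has compact resolvent, hence discrete spectrum. Every $\mu\in\spec(-\LapFol_k)$ satisfies
\[
\lim_{\eps\searrow0}\dist\big(\mu,\spec(-\LapCmp_k)\big)=0 .
\]
The latter also holds if both operators are restricted to the cusp forms, or both to the orthogonal complement of the cusp forms.
\end{theorem}

\medskip
\paragraph{\textbf{Notes and references}}
The three theorems and the definitions above are due to~\cite{ALMR}, which contains the only earlier proof of Theorem~\ref{thm:main} known to us. Numbering and comparisons refer to the arXiv version. That proof fixes a $\rmK$-type, passes to the Jacobi half-space, and relates two Fourier expansions there. It evaluates the coefficients of $\SVM(f)$ through Bessel functions and inverts the resulting Hankel transform. It ends with a sieve argument by contradiction, in which the test function is rescaled at each step, after a reduction to compact support that makes the sums finite.

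We keep two ideas from that proof: unfolding the scalar product \cite[Section~4.3]{ALMR} and sieving out multiples \cite[Section~6.5]{ALMR}. What we add is the use of the frequency~$\eta$ itself as a variable, in place of the length and angle of the primitive vector beneath it. This separates $f$ from~$M$ and puts a finite measure on~$\NN$. The $\rmK$-types, the special functions, the rescaling and the reduction to compact support all become unnecessary. Square-integrability of the transforms is a by-product, so \cite{ACM} is not needed. Likewise, Theorem~\ref{thm:decomp} is proved without the classification of the unitary dual, and Theorem~\ref{thm:compound} without pseudodifferential operators. We do not treat the branching to $\SL(\RR)$ in \cite[Proposition~1.2 and Theorem~1.3]{ALMR}.

The transforms and the unfolding formula~\eqref{eq:unfold} go back to Siegel~\cite{Siegel} and, for strata, to Veech~\cite{Veech}. The Fourier expansion along the fibers, sorted by divisibility, appears in Balslev~\cite{Balslev} and Str\"ombergsson \cite[Section~4]{Str}. Balslev also decomposes the Laplacian of weight zero by the two frequencies, and Section~\ref{ssec:compound} follows that idea. The irreducibility argument in Section~\ref{ssec:reps} is the standard one from Mackey's theory~\cite{Mackey}.

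\medskip
\paragraph{\textbf{Organization of the paper}}
Section~\ref{sec:fourier} constructs $U$ and describes the cusp forms. Section~\ref{sec:SV} applies $U$ to Siegel--Veech transforms, and the proof of Theorem~\ref{thm:main} is complete in Section~\ref{ssec:orth}. Theorems~\ref{thm:decomp} and~\ref{thm:compound} are proved in Section~\ref{sec:decomp}.

\section{Fourier expansions and cusp forms}\label{sec:fourier}

In this section we express the norm of a genuine function, and the condition~\eqref{eq:cusp}, by its Fourier coefficients along the fibers.

\subsection{Coordinates}

Put $w\wedge\eta=w_1\eta_2-w_2\eta_1$. For $\lambda\in\RR^2\setminus\{0\}$ let $\lambda^*=(\lambda_2,-\lambda_1)/|\lambda|^2$, so that $\lambda^*\wedge\lambda=1$. Every element of $\SL(\RR)$ is uniquely of the form
\[
g(\lambda,x)=\begin{pmatrix}\lambda^*+x\lambda\\ \lambda\end{pmatrix}=T^xg(\lambda,0),
\qquad\lambda\ne0,\quad x\in\RR .
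\]
Right multiplication by $h\in\SL(\RR)$ replaces $\lambda$ by $\lambda h$ and shifts $x$ by an amount independent of~$x$. Hence $\mathrm d\lambda\de x$ is a Haar measure. We give $\cH(0)$ the quotient measure $\mathrm d\Lambda$, and $\cH(0,0)$ the measure $\mathrm dw\de\Lambda$. Up to a constant factor this is the Masur--Veech measure.

The lattice $\Lambda(\lambda,x)=\ZZ^2g(\lambda,x)$ depends only on $\pm\lambda$ and on $x$ modulo~$1$. Taking bottom rows identifies $T^\ZZ\backslash\SL(\ZZ)$ with the primitive vectors of~$\ZZ^2$. So $T^\ZZ\backslash\SL(\RR)=(\RR^2\setminus\{0\})\times\TT$ covers $\cH(0)$, and its fiber over $\Lambda$ is the set $\Lambda_\prim$ of primitive vectors. Summing over the fibers of this covering gives, for measurable $\Phi\ge0$,
\begin{equation}\label{eq:unfold}
\int_{\cH(0)}\sum_{\lambda\in\Lambda_\prim}\Phi(\Lambda,\lambda)\de\Lambda
=\int_{\RR^2}\int_\TT\Phi\big(\Lambda(\lambda,x),\lambda\big)\de x\de\lambda .
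\end{equation}

\subsection{An \texorpdfstring{$\rmL^2$}{L2}-isometry}

Since $\Lambda$ has covolume one, the characters of $\RR^2/\Lambda$ are the functions $e(w\wedge\eta)$ with $\eta\in\Lambda$. For a function $\phi$ on $\cH(0,0)$ we set
\begin{align*}
c(\phi;\Lambda,\eta)&=\int_{\RR^2/\Lambda}\phi(\Lambda,w)\,e(-w\wedge\eta)\de w,\\
U\phi(\eta,m,x)&=c\big(\phi;\Lambda(\eta/m,x),\eta\big)
\qquad(\eta\ne0,\ m\in\NN,\ x\in\TT).
\end{align*}
We give the point $m\in\NN$ the mass $m^{-2}$ and let
\[
\cL=\rmL^2(\RR^2\times\NN\times\TT)=\rmL^2(\RR^2)\otimes\rmL^2(\NN,m^{-2})\otimes\rmL^2(\TT).
\]
Let $\cL_0\subset\cL$ be the closed subspace of functions that do not depend on~$x$.

\begin{lemma}\label{la:isometry}
Let $\phi$ be measurable, and square-integrable with mean zero on almost every fiber. Then $\|U\phi\|=\|\phi\|$, where both sides may be infinite. In particular $U\colon\Lgen\to\cL$ is an isometry.
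\end{lemma}

\begin{proof}
Each nonzero vector of $\Lambda$ is uniquely $m\lambda$ with $m\in\NN$ and $\lambda\in\Lambda_\prim$. By Parseval's identity on the fibers and~\eqref{eq:unfold},
\begin{align*}
\|\phi\|^2&=\sum_{m\ge1}\int_{\cH(0)}\sum_{\lambda\in\Lambda_\prim}|c(\phi;\Lambda,m\lambda)|^2\de\Lambda\\
&=\sum_{m\ge1}\int_{\RR^2}\int_\TT|U\phi(m\lambda,m,x)|^2\de x\de\lambda .
\end{align*}
The substitution $\eta=m\lambda$ produces the weight~$m^{-2}$.
\end{proof}

\subsection{Cusp forms}

\begin{lemma}\label{la:cusp}
A function $\phi\in\Lgen$ is a cusp form if and only if $U\phi\perp\cL_0$.
\end{lemma}

\begin{proof}
Write $g'=(g(\lambda,x_0),\,p\lambda^*+u_0\lambda)$. Left multiplication by $(T^x,(0,u))$ adds $x$ to $x_0$ and $u$ to~$u_0$. So the integral in~\eqref{eq:cusp} equals
\[
\phi^0(\lambda,p)=\int_\TT\int_\TT\phi\big(\Lambda(\lambda,x),\,p\lambda^*+u\lambda\big)\de u\de x ,
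\]
which has period one in~$p$. The points $w=p\lambda^*+u\lambda$ with $0\le p,u<1$ form a fundamental domain for every $\Lambda(\lambda,x)$, and $w\wedge\lambda=p$. Hence, for $j\in\ZZ$ and almost every~$\lambda$,
\[
\int_0^1\phi^0(\lambda,p)\,e(-jp)\de p=\int_\TT c\big(\phi;\Lambda(\lambda,x),j\lambda\big)\de x .
\]
The right hand side vanishes for $j=0$, since $\phi$ is genuine. For $j\ne0$ it equals $\int_\TT U\phi(j\lambda,|j|,x)\de x$. Thus $\phi^0=0$ almost everywhere if and only if $U\phi$ has mean zero in $x$ for almost all $(\eta,m)$.
\end{proof}

\begin{remark}\label{rem:cusp}
In~\cite{ALMR} a function $\varphi(\tau,z)$ of weight $k$ on $\mathbb H\times\CC$ is called cuspidal if its mean over $\mathrm{Re}\,\tau$ and $\mathrm{Re}\,z$ vanishes. One then takes the closed span of the lifts $g'\mapsto(\varphi|_kg')(i,0)$ of the genuine ones. This is the space defined by~\eqref{eq:cusp}. Indeed, $(T^x,(0,u))$ acts by $(\tau,z)\mapsto(\tau+x,z+u)$ with trivial automorphy factor, so the two conditions agree on each $\rmK$-type. The space defined by~\eqref{eq:cusp} is invariant under right translations, and closed by Lemma~\ref{la:cusp}. It is therefore the closed span of its smooth vectors of pure $\rmK$-type.
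\end{remark}

\section{Siegel--Veech transforms}\label{sec:SV}

We now compute $U$ on Siegel--Veech transforms and deduce Theorem~\ref{thm:main}. We use the Fourier transform $\widehat f(\eta)=\int_{\RR^2}f(w)\,e(-w\wedge\eta)\de w$, which is unitary on $\rmL^2(\RR^2)$.

\subsection{Fourier coefficients}

\begin{lemma}\label{la:SV}
If $f\in\rmL^2(\RR^2)$ has compact support and mean zero, then $\SVM(f)$ belongs to $\Lgen$ and
\[
U\SVM(f)=M^2\,\widehat f\otimes\one_{M\NN}\otimes1 .
\]
\end{lemma}

\begin{proof}
Let $v$ run through representatives of $\frac1M\Lambda/\Lambda$. On the fiber over~$\Lambda$, the transform is the $\Lambda$-periodization of $\sum_vf(\,\cdot+v)$. So it is square-integrable there, and
\[
c\big(\SVM(f);\Lambda,\eta\big)=\widehat f(\eta)\sum_ve(v\wedge\eta)
=\begin{cases}M^2\widehat f(\eta)&\text{if }\eta\in M\Lambda,\\0&\text{otherwise.}\end{cases}
\]
For primitive $\lambda$ we have $m\lambda\in M\Lambda$ if and only if $M\mid m$, which gives the formula. As $\widehat f(0)=0$, the fiber means vanish, and Lemma~\ref{la:isometry} shows that the norm is finite.
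\end{proof}

\subsection{Orthogonality to cusp forms}\label{ssec:orth}

\begin{lemma}\label{la:dense}
The functions $\widehat f$ with $f\in\rmC^\infty_{c,0}(\RR^2)$ are dense in $\rmL^2(\RR^2)$. The functions $\one_{M\NN}$ with $M\in\NN$ span a dense subspace of\/ $\rmL^2(\NN,m^{-2})$.
\end{lemma}

\begin{proof}
For $f\in\rmC_c^\infty(\RR^2)$, the function $f-R^{-2}f(\,\cdot/R)$ has mean zero and lies at distance $\|f\|/R$ from~$f$. Letting $R\to\infty$ and using Plancherel's theorem gives the first claim.

The span of the $\one_{M\NN}$ contains $1$ and is closed under products, since $M\NN\cap M'\NN=\operatorname{lcm}(M,M')\NN$. So it contains $\one_{m\NN}\prod_{j=2}^R(1-\one_{jm\NN})$ for all $m$ and~$R$. As $R\to\infty$ these indicator functions tend pointwise to~$\one_{\{m\}}$. They also converge in norm, because $\NN$ has finite total mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
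Let $\CSV$ be the closed span of the spaces $\CSVM$. By Lemmas~\ref{la:SV} and~\ref{la:dense} it lies in the genuine part, and $U(\CSV)$ is a dense subspace of~$\cL_0$. This subspace is closed, since $U$ is an isometry. Hence
\begin{equation}\label{eq:image}
U(\CSV)=\cL_0 .
\end{equation}
So a genuine $\phi$ is orthogonal to $\CSV$ if and only if $U\phi\perp\cL_0$. By Lemma~\ref{la:cusp} this says that $\phi$ is a cusp form.
\end{proof}

\subsection{Other configurations}

The following complement is not used elsewhere. A \emph{configuration of saddle connections} is a Borel assignment of a set $\cC(\Lambda,w)$ of holonomy vectors of saddle connections such that $\cC(\Lambda h,wh)=\cC(\Lambda,w)h$ for all $h\in\SL(\RR)$. Its transform $\SV_\cC(f)$ is the sum of $f$ over this set. It need not be genuine, as the configuration of absolute periods shows.

\begin{proposition}\label{prop:config}
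For every such $\cC$ and every $f$ as in Lemma~\ref{la:SV}, the difference between $\SV_\cC(f)$ and its fiberwise mean lies in~$\CSV$.
\end{proposition}

\begin{proof}
The holonomy vectors lie in the sets $w+\Lambda$, $-w+\Lambda$ and $\Lambda_\prim$, which are almost always disjoint. We treat their contributions separately. Let $v_0=(0,1)$, a vector fixed by all~$T^x$.

The set of $\Lambda$ with $v_0\in\cC(\Lambda,\pm v_0)$ is invariant under the horocycle flow on~$\cH(0)$. This flow is ergodic~\cite{Moore}, so the set is null or conull. By equivariance, the same alternative occurs for every $v\ne0$ in place of~$v_0$. By Fubini's theorem, $\pm w+\Lambda$ therefore contributes either $0$ or $\SV_{\mathrm{rel},1}(f(\pm\,\cdot))$, up to a null set.

The indicator function $b$ of the set of $(p,q)\in\TT^2$ with $v_0\in\cC(\ZZ^2,(p,q))$ is invariant under $T^1\colon(p,q)\mapsto(p,p+q)$. Irrational rotations are ergodic, so $b$ agrees almost everywhere with a function $b(p)=\sum_jb_je(jp)$. By equivariance, $\Lambda_\prim$ contributes $\sum_{\lambda\in\Lambda_\prim}f(\lambda)\,b(w\wedge\lambda)$. Its image under $U$ is $b_mf(\eta/m)+b_{-m}f(-\eta/m)$, which lies in $\cL_0$ because $\sum_j|b_j|^2\le1$. Now subtract the fiberwise mean and apply Lemma~\ref{la:isometry} and~\eqref{eq:image}.
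\end{proof}

\section{Decomposition of the \texorpdfstring{$\rmL^2$}{L2}-space}\label{sec:decomp}

In this section we split $\cL$ according to $m$ and to the frequency $n$ in the variable~$x$. We then compute how the group and the differential operators act on each piece.

\subsection{Decomposition as \texorpdfstring{$\SAff(\RR)$}{SAff2(R)}-representations}\label{ssec:reps}

We have
\[
(g(\lambda,x),w)=\big(T^x,\,w\,g(\lambda,0)^{-1}\big)\,\big(g(\lambda,0),0\big),
\]
and the first entry of $w\,g(\lambda,0)^{-1}$ is $w\wedge\lambda$. So $\pisaff_{n,m}$ is the representation by right translations on the functions
\[
\Psi_a\big(g(\lambda,x),w\big)=a(\lambda)\,e(nx+m\,w\wedge\lambda),\qquad a\in\rmL^2(\RR^2),
\]
with norm $\|a\|$. For compactly supported $a$ we form the locally finite sum
\begin{equation}\label{eq:poincare}
\cP_{n,m}(a)(g,w)=\sum_{\gamma\in T^\ZZ\backslash\SL(\ZZ)}\Psi_a(\gamma g,w).
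\end{equation}

\begin{proposition}\label{prop:reps}
The map $\cP_{n,m}$ extends to an equivariant isometry of $\pisaff_{n,m}$ onto an irreducible subspace $V_{n,m}$ of\/ $\Lgen$. The genuine part is the orthogonal sum of these subspaces, and $\CSV=\bigoplus_mV_{0,m}$.
\end{proposition}

\begin{proof}
On the fiber over $\Lambda=\ZZ^2g$, the sum~\eqref{eq:poincare} is a Fourier series. It has one term $a(\lambda)e(nx)\,e(w\wedge m\lambda)$ for each $\lambda\in\Lambda_\prim$, where $x$ is determined by $\Lambda=\Lambda(\lambda,x)$. Therefore
\[
U\cP_{n,m}(a)=a(\,\cdot/m)\otimes\one_{\{m\}}\otimes e(nx).
\]
This tensor has norm $\|a\|$, and tensors with different $(n,m)$ are orthogonal. Together they span a dense subspace of~$\cL$, and those with $n=0$ span a dense subspace of~$\cL_0$. Lemma~\ref{la:isometry} and~\eqref{eq:image} now give the isometry and both decompositions. Equivariance holds because \eqref{eq:poincare} is a sum of left translates.

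For irreducibility, let $A$ be a bounded operator commuting with $\pisaff_{n,m}$. The translation by $v\in\RR^2$ multiplies $a$ by $e(m\,v\wedge\lambda)$. A bounded operator on $\rmL^2(\RR^2)$ that commutes with multiplication by all characters is multiplication by a bounded function; this is \cite[Chapter~I, Theorem~3.18]{SW} after a Fourier transform. So $A$ is multiplication by some $\alpha(\lambda)$. An element $h\in\SL(\RR)$ sends $a(\lambda)$ to $a(\lambda h)$ times a function of modulus one. Hence $\alpha(\lambda h)=\alpha(\lambda)$ almost everywhere for each~$h$. Since $\SL(\RR)$ is transitive on $\RR^2\setminus\{0\}$, the operator $A$ is scalar.
\end{proof}

If we write $\lambda=y^{-1/2}(-\sin\theta,\cos\theta)$, then $(x,y,\theta)$ are the Iwasawa coordinates of $g(\lambda,x)$. The group $\rmK$ acts by translating~$\theta$, and $\mathrm d\lambda=\frac12y^{-2}\de y\de\theta$. The series $P_{k;n,m,\beta}$ of~\cite{ALMR}, called $E_{k;m,\beta}$ when $n=0$, lifts by its definition to $\cP_{n,m}(a)$ with
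\begin{equation}\label{eq:seed}
a(\lambda)=2^{-1/2}e^{ik\theta}y^{k/2}\beta(y).
\end{equation}
This function lies in $\rmL^2(\RR^2)$ exactly when $\beta\in\rmL^2(\RR^+,y^{k-2}\mathrm dy)$, the class of $\beta$ specified in \cite[Theorem~5.1]{ALMR}.

\subsection{The total Casimir operator}

Let $H=\begin{psmatrix}1&0\\0&-1\end{psmatrix}$, $F=\begin{psmatrix}0&1\\0&0\end{psmatrix}$ and $G=\begin{psmatrix}0&0\\1&0\end{psmatrix}$ act as left-invariant vector fields on $\SAff(\RR)$, and let $P=\partial_{w_1}$ and $Q=\partial_{w_2}$. In~\cite{ALMR} the operator $\CasTot$ is defined as $2(ZY_+Y_--X_+Y_-^2+X_-Y_+^2)$, where $Z=-i(F-G)$, $X_\pm=\frac12(H\pm i(F+G))$ and $Y_\pm=\frac12(P\pm iQ)$. Multiplying out gives
\[
\CasTot=i\,(HPQ-FP^2+GQ^2)=i\,(PQH-P^2F+Q^2G).
\]
The second equality uses $[H,PQ]=0$ and $[F,P^2]=[G,Q^2]=-2PQ$. It shows that $\CasTot$ is formally self-adjoint. On $\rmL^2$-functions we let it act in the sense of distributions.

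\begin{lemma}\label{la:casimir}
For $a\in\rmC_c^\infty(\RR^2\setminus\{0\})$, the function $\cP_{n,m}(a)$ is smooth and compactly supported, and $\CasTot\cP_{n,m}(a)=-8\pi^3nm^2\,\cP_{n,m}(a)$.
\end{lemma}

\begin{proof}
The sum~\eqref{eq:poincare} is locally finite, and is supported over the compact set of lattices $\Lambda(\lambda,x)$ with $\lambda$ in the support of~$a$. By left-invariance it remains to compute $\CasTot\Psi_a$. Right translation by $\SL(\RR)$ preserves $w\wedge\lambda$. So $H\Psi_a$, $F\Psi_a$ and $G\Psi_a$ are functions of $g$ times $e(m\,w\wedge\lambda)$. On such functions $P$ and $Q$ are multiplication by $2\pi im\lambda_2$ and $-2\pi im\lambda_1$. Thus
\[
\CasTot\Psi_a=4\pi^2im^2\,\big(\lambda_1\lambda_2H+\lambda_2^2F-\lambda_1^2G\big)\Psi_a .
\]
At $g=g(\lambda,x)$ the matrix in parentheses is $g^{-1}Fg$. Since $g\exp(s\,g^{-1}Fg)=g(\lambda,x+s)$, it acts on $\Psi_a$ by the factor $2\pi in$.
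\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
The decomposition is Proposition~\ref{prop:reps}. By irreducibility every nonzero vector generates $V_{n,m}$, in particular the one given by~\eqref{eq:seed}. The kernel of $\CasTot$ in the genuine part is closed, so it contains $\bigoplus_mV_{0,m}$ by Lemma~\ref{la:casimir}. By the same lemma and formal self-adjointness, it is orthogonal to every $V_{n,m}$ with $n\ne0$. It therefore equals $\bigoplus_mV_{0,m}=\CSV$. The remaining claims follow from Theorem~\ref{thm:main}, Lemma~\ref{la:SV} and~\eqref{eq:image}.
\end{proof}

\subsection{The compound operator}\label{ssec:compound}

Lifted to the group, $\LapVert$ is $\frac14(P^2+Q^2)$, and $\LapFol_k$ is the restriction to $\rmK$-type $k$ of the Casimir operator
\[
\tfrac14(H^2+2FG+2GF)=y^2(\partial_x^2+\partial_y^2)-y\,\partial_x\partial_\theta .
\]
Here the derivatives are taken with $wg^{-1}$ fixed, and thus with $w\wedge\lambda$ fixed; see \cite[Section~2.2]{Bump} for the formula. Normalizations that differ by an additive constant depending on~$k$ give equivalent versions of Theorem~\ref{thm:compound}.

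\begin{proof}[Proof of Theorem~\ref{thm:compound}]
On pullbacks from $\cH(0)$ the operator $\LapCmp_k$ does not depend on~$\eps$, so we may work in the genuine part. The map
\[
\psi\longmapsto\cP_{n,m}\big((y/\pi)^{1/2}e^{ik\theta}\,\psi(\log y)\big)
\]
is an isometry from $\rmL^2(\RR,\mathrm dt)$ onto the vectors of $\rmK$-type $k$ in~$V_{n,m}$. The operator $-\LapVert$ multiplies $\Psi_a$ by $\pi^2m^2|\lambda|^2=\pi^2m^2/y$. So for $\eps\ge0$ and $\psi\in\rmC_c^\infty(\RR)$, the operator $A_\eps=-\LapCmp_k+\frac{k^2-1}4$ becomes
\[
\psi\longmapsto-\psi''+W_{n,m}\psi,\qquad
W_{n,m}(t)=\big(2\pi ne^t-\tfrac k2\big)^2+\eps\pi^2m^2e^{-t}.
\]
A Schr\"odinger operator on $\RR$ with continuous nonnegative potential is essentially self-adjoint on $\rmC_c^\infty(\RR)$ \cite[Theorem~X.28]{RS2}. Hence every $A_\eps$, including~$A_0$, is essentially self-adjoint on the algebraic direct sum of the spaces $\rmC_c^\infty(\RR)$ over all $(n,m)$. The same holds for the sum over $n\ne0$, which gives the cusp forms, and for the sum over $n=0$, which gives their complement.

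Let $\eps>0$, and consider the families $(\psi_{n,m})_{n\ne0}$ in this core with
\[
\sum_{n\ne0}\sum_{m\ge1}\int_\RR\Big(|\psi_{n,m}'|^2+(1+W_{n,m})|\psi_{n,m}|^2\Big)\de t\le1 .
\]
Their squared $\rmL^2$-norm on the set where $W_{n,m}(t)>R$ is at most $1/R$. On the remaining set we have $|n|e^t\le C$ and $m^2e^{-t}\le C$ for some $C=C(R,k,\eps)>1$. Since $n\ne0$, this forces $|n|m^2\le C^2$ and $|t|\le\log C$. On these finitely many compact intervals the families are precompact by the Arzel\`a--Ascoli theorem. As $R$ is arbitrary, the form domain of $A_\eps$ on cusp forms embeds compactly in~$\rmL^2$. For a semibounded operator this is equivalent to compactness of the resolvent \cite[Theorem~XIII.64]{RS4}.

Finally, work in any of the three direct sums above, and let $\mu\in\spec(A_0)$ and $\delta>0$. The common core contains a unit vector $\phi$ with $\|(A_0-\mu)\phi\|<\delta$. Since $A_\eps\phi=A_0\phi-\eps\LapVert\phi$, we have $\|(A_\eps-\mu)\phi\|<\delta$ for all small~$\eps$. By self-adjointness, $\dist(\mu,\spec(A_\eps))<\delta$.
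\end{proof}

\end{document}
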